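\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\em Proof:}\ }

\begin{document}

\title{Lattice flexibility of periodic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $k\leq n$, how many degrees of freedom the period lattice of a flexible $k$-periodic polyhedral copy of $\R^k$ in $\R^n$ can have, self-intersections being allowed. The maximum equals the largest dimension of a linear space of symmetric $k\times k$ matrices of rank at most $n-k$. It is $1$ for hypersurfaces of any dimension, it is $k$ in codimension two when $k\geq 3$, and the lattice can be completely free exactly when $n\geq 2k$. This settles a problem raised by A.~A.~Gaifullin and S.~A.~Gaifullin, who treated $k=2$, $n=3$. We also determine the dimensions in which uniform auxetic expansion is possible.
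\end{abstract}

\section*{Introduction}

A periodic sheet of rigid panels, joined along hinges, can change its periods as it folds. The Miura pattern is a familiar instance: its two periods grow together along a one-parameter motion \cite{SG}. One may hope to gain independent control of the periods by using a more elaborate pattern. Gaifullin and Gaifullin proved that this is impossible. For a doubly periodic polyhedral plane in $\R^3$, the Gram matrix of the periods has at most one degree of freedom, however many the sheet itself may have \cite{GG}. In Question~1.3 of the same paper they raised the corresponding problem for $k$-dimensional, $k$-periodic surfaces in $\R^n$.

Our purpose is to solve this problem for surfaces homeomorphic to $\R^k$. Write $c=n-k$ for the codimension and $d(n,k)$ for the largest number of degrees of freedom of the Gram matrix. With $c=2s+\epsilon$ and $\epsilon\in\{0,1\}$, we prove that
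\begin{equation}\label{eq:main}
d(n,k)=
\begin{cases}
\max\left\{ \binom{c+1}{2},\ \ sk-\binom{s}{2}+\epsilon \right\} & \mbox{if } c<k,\\[4pt]
\binom{k+1}{2} & \mbox{if } c\geq k.
\end{cases}
\end{equation}

The theorem of \cite{GG} rests on the theory of places, which was brought to flexible polyhedra in \cite{CSW} and extended to closed polyhedra of any dimension in \cite{G}. Glazyrin and Pak used a variant of it in their work on Kenyon's problem about domes. They also showed that some topological hypothesis is needed, by constructing a doubly periodic surface, not a plane, whose lattice has three degrees of freedom \cite{GP}. We know of no earlier upper bound for $k\geq 3$ in positive codimension.

\medskip
Our point of view has a parallel in the geometric auxetics of Borcea and Streinu \cite{BS}. They represent a periodic deformation by a curve of Gram matrices and read its character from the {\em directions} of that curve, regarded as quadratic forms on the periods. Their directions are velocities, and their test is membership in the positive semidefinite cone. We examine directions {\em at infinity}, and our test is the rank, which on that cone measures the size of the face containing a form. We prove in Section~\ref{sec:rank} that these directions have rank at most $c$. Section~\ref{sec:case} illustrates the criterion.

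\medskip
Sections~\ref{sec:filling} and~\ref{sec:designs} address design. We show that any flex of a $(j-1)$-sphere in $\R^{2j}$ extends locally to a flex of a $j$-ball, and we assemble such balls into periodic mechanisms. Section~\ref{sec:count} derives (\ref{eq:main}) and its consequences for auxetic motion and for surfaces of higher genus. The two terms in the maximum correspond to two kinds of mechanism. The first fills the span of a face of the positive semidefinite cone, while the second works mainly by shearing.

\section{Periodic polyhedra and their deformations}
\label{sec:definitions}

We fix $1\leq k\leq n$ and put $c=n-k$. All homology has rational coefficients.

\head{Periodic polyhedron.}
Let $K$ be a simplicial complex homeomorphic to $\R^k$, with a free simplicial action of $\Gamma=\Z^k$ having finitely many orbits of simplices. A {\em $k$-periodic polyhedron} in $\R^n$ is a map $\theta:K\to\R^n$, affine and injective on each simplex, such that
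$$ \theta(\gamma x)=\theta(x)+\pi(\gamma) $$
for a homomorphism $\pi:\Gamma\to\R^n$. The images $\lambda_1,\dots,\lambda_k$ of the standard generators are the {\em periods}, and they are required to be linearly independent. Different simplices may cross. Surfaces with other rigid faces are included by triangulating them.

\head{Gram set.}
The Gram matrix of the polyhedron is $\omega=(\langle\lambda_i,\lambda_j\rangle)\in\Sym(k,\R)$. Its {\em Gram set} consists of the Gram matrices of all periodic polyhedra with the same $(K,\Gamma)$ and the same edge lengths. This set is semi-algebraic. We define $d(n,k)$ as the maximum of its dimension over all $k$-periodic polyhedra in $\R^n$. Our examples attain the maximum along a single analytic family, so restricting to continuous deformations gives the same number.

\head{Auxetic path.}
Following \cite{BS}, a deformation $\omega(\tau)$ is {\em auxetic} when $\dot\omega(\tau)$ is always positive semidefinite. By Theorem~1 of that paper, this is equivalent to requiring that the linear map from any later lattice to any earlier one be a contraction. We call a path {\em straight} when $\omega(\tau)=\omega(0)+\tau P$ for a fixed matrix $P$.

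\section{Asymptotic directions}
\label{sec:rank}

Take as unknowns the periods and one vertex from each orbit, all in $\C^n$, and extend $\langle\ ,\ \rangle$ bilinearly. The equations prescribing the squared edge lengths define an affine variety $V$. Let $X\subset\Sym(k,\C)$ be the Zariski closure of the image of $V$ under the Gram map. It contains the Gram set.

\head{Main definition: asymptotic direction.}
{\em A non-zero $P\in\Sym(k,\C)$ is an asymptotic direction of the polyhedron when the point at infinity $[0:P]$ belongs to the projective closure of $X$.}

\begin{theorem}\label{thm:rank}
Every asymptotic direction of a $k$-periodic polyhedron in $\R^n$ lies in the complex span of a linear space $S\subset\Sym(k,\Q)$ all of whose members have rank at most $n-k$.
\end{theorem}

The proof compares the polyhedron with a partially ordered set built from Laurent series. The principle that a place cuts the relevant homological dimension in half is due to Gaifullin \cite{G}. We need a form of it which takes account of the group action and of the non-degeneracy of the simplices. Posets are identified with their order complexes.

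\head{Integral modules.}
Let $F=\C((t))$ and $O=\C[[t]]$. An {\em integral module} is a finitely generated $O$-submodule $L\subset F^n$ which spans $F^n$ and satisfies $\langle L,L\rangle\subset O$. It is contained in its dual $L^*=\{x:\langle x,L\rangle\subset O\}$. The quotient $L^*/L$ has finite length and carries a non-degenerate symmetric form with values in $F/O$.

For $q\geq 0$, let $\E_q$ be the set of all cosets $e=p+L$, where $p\in F^n$ and $L$ is an integral module containing $q$ vectors whose Gram determinant is a unit of $O$. We order $\E_q$ by inclusion and write $\E_{>e}$ for the set of elements strictly above $e$. The next lemma uses Quillen's device of conical contraction \cite{Q}.

\begin{lemma}\label{lem:link}
If $r\geq 1$ and $n-q<2r$, then $\tilde H_{r-1}(\E_{>e})=0$ for every $e\in\E_q$.
\end{lemma}

\pf
Let $e=p+L$ and $A=L^*/L$. The elements above $e$ correspond to integral modules strictly containing $L$, hence to non-zero submodules $B\subset A$ on which the form vanishes.

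Suppose first that $tA=0$. The module $A$ is the cokernel of the Gram matrix of a basis of $L$, and this matrix has rank at least $q$ modulo $t$. Thus $A$ is a non-degenerate complex quadratic space of dimension at most $n-q\leq 2r-1$. Its totally isotropic subspaces have dimension at most $r-1$. Therefore $\E_{>e}$ has no simplices of dimension $r-1$.

Otherwise, let $a\geq 2$ be least with $t^aA=0$, and put $C=t^{a-1}A\neq 0$. Write $B[t]$ for the elements of $B$ killed by $t$. Then $C\subset A[t]$, and $C$ is orthogonal to $A[t]$ because $a\geq 2$. So for each $B$ in our poset, all terms of
$$ B\ \supset\ B[t]\ \subset\ B[t]+C\ \supset\ C $$
belong to the poset, and they depend monotonically on $B$. Comparable monotone maps are homotopic. Hence $\E_{>e}$ is contractible. \qed

\head{Essential actions.}
Let $\Delta\simeq\Z^r$ act on a poset $Y$, and put $\Delta_\R=\Delta\otimes\R$. Equivariant homology is defined by
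$$ H^\Delta_*(Y)=H_*\big((Y\times\Delta_\R)/\Delta\big). $$
We call $Y$ {\em essential} when projection to the torus $\Delta_\R/\Delta$ induces a non-zero map on $H_r$. If $Y$ is essential and has an equivariant monotone map to $Y'$, then $Y'$ is essential.

\begin{prop}\label{prop:inessential}
Let $\Delta\simeq\Z^r$, $r\geq 1$, act on $\E_q$ by translations, through a homomorphism $\pi:\Delta\to F^n$. Let $f:F\to\Q$ be a $\Q$-linear map vanishing on $O$. Suppose that $n-q<2r$ and that the form
$$ b(\gamma,\delta)=f\big(\langle\pi\gamma,\pi\delta\rangle\big) $$
is non-degenerate on $\Delta$. Then $\E_q$ is not essential.
\end{prop}

\pf
The stabilizer of $e=p+L$ is $\Delta_e=\{\gamma:\pi\gamma\in L\}$, and it increases with $e$. Let $\E'$ be the subposet of elements with non-zero stabilizer.

We first show that
\begin{equation}\label{eq:relative}
H_r^\Delta(\E_q,\E')=0.
\end{equation}
The relative simplicial chain complex has as a basis the chains $e_0<\dots<e_j$ with $\Delta_{e_0}=0$. The group permutes this basis freely, so (\ref{eq:relative}) is computed by the complex of orbits. Filter that complex by the length of $L_0^*/L_0$, where $e_0=p+L_0$. Deleting $e_0$ from a chain either lowers this length or gives a chain in $\E'$. The associated graded complex is therefore a direct sum of augmented chain complexes of posets $\E_{>e_0}$, shifted up by one degree. By Lemma~\ref{lem:link} it has no homology in degree $r$. The filtration is exhaustive and bounded below, and (\ref{eq:relative}) follows.

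Thus $H_r^\Delta(\E')$ maps onto $H_r^\Delta(\E_q)$, and it remains to show that $\E'$ is not essential. For $e=p+L\in\E'$ put
$$ H_e=\big\{y\in\Delta_\R:\ b(\gamma,y)=f(\langle\pi\gamma,p\rangle)\ \mbox{ for all }\gamma\in\Delta_e\big\}. $$
This does not depend on the choice of $p\in e$, since $f$ vanishes on $\langle L,L\rangle$. Because $b$ is non-degenerate and $\Delta_e\neq 0$, it is a non-empty proper affine subspace. Moreover,
$$ H_{e+\pi\delta}=H_e+\delta, \qquad\qquad H_{e'}\subset H_e\ \mbox{ when } e\leq e'. $$
Fix a Euclidean metric on $\Delta_\R$ and let $\mathrm{pr}_e$ be the orthogonal projection onto $H_e$. In barycentric coordinates on a chain $e_0<\dots<e_j$, define
$$ \Phi\Big(\sum_i s_ie_i,\ y\Big)=\sum_i s_i\,\mathrm{pr}_{e_i}(y)\ \in\ H_{e_0}. $$
This is a continuous equivariant map $\E'\times\Delta_\R\to\Delta_\R$. Linear interpolation gives an equivariant homotopy between $\Phi$ and the projection.

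Any class in $H_r^\Delta(\E')$ is carried by finitely many orbits of simplices. On these, $\Phi$ takes values in countably many proper affine subspaces. The induced map to the $r$-torus therefore misses a point, and sends the class to zero. \qed

\medskip\noindent
{\em Proof of Theorem~\ref{thm:rank}:}\
Let $P$ be an asymptotic direction. The closure of the graph of the Gram map, taken in a product of projective spaces, projects onto the projective closure of $X$. Choose a point over $[0:P]$ and an irreducible curve through it which meets the graph. A local parameter on its normalization gives an $F$-valued point $(\theta,\pi)$ of $V$, with Gram matrix
$$ \omega(t)=\kappa\,t^{-a}P+\mbox{higher powers of }t, \qquad a\geq 1,\quad \kappa\in\C\setminus\{0\}. $$

Write $P=\sum z_iP_i$, where the $P_i$ are rational symmetric matrices and the $z_i\in\C$ are linearly independent over $\Q$. Let $S$ be the rational span of the $P_i$. Any $b\in S$ is obtained by applying a $\Q$-linear map $\varphi:\C\to\Q$ to the entries of $P$. Put $f(\sum x_jt^j)=\varphi(x_{-a}/\kappa)$. Then $f$ vanishes on $O$, and $b$ is the form $f(\langle\pi\gamma,\pi\delta\rangle)$ on $\Gamma$.

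Suppose that $b$ has rank $r>c$. Choose a subgroup $\Delta\subset\Gamma$ of rank $r$ on which $b$ is non-degenerate, and set $q=k-r$. Then $n-q=c+r<2r$, so $\E_q$ is not essential, by Proposition~\ref{prop:inessential}.

Let $Y$ be the poset of simplices of $K$ of dimension at least $q$. Its order complex is a deformation retract of the complement of the $(q-1)$-skeleton $Z$ of $K$. Alexander duality in $K\simeq\R^k$ gives
$$ \tilde H_i(Y)\simeq H_c^{k-1-i}(Z)=0 \qquad\mbox{for } i\leq r-1, $$
where $H_c$ denotes cohomology with compact supports. In the spectral sequence of the bundle $(Y\times\Delta_\R)/\Delta\to\Delta_\R/\Delta$, all differentials on the fundamental class of the base therefore vanish. Thus $Y$ is essential.

For $\sigma\in Y$, let $L_\sigma$ be generated by the edge vectors of $\theta(\sigma)$ together with $t^NO^n$. The edges at a vertex of $\sigma$ have the same Gram matrix as in the original polyhedron, so this matrix is constant and positive definite. There are finitely many orbits of edges, hence one large $N$ makes all the $L_\sigma$ integral. Each of them contains $q$ vectors with unit Gram determinant. With $v$ any vertex of $\sigma$, the rule
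$$ \sigma\mapsto\theta(v)+L_\sigma $$
is an equivariant monotone map $Y\to\E_q$. Hence $\E_q$ is essential, a contradiction. \qed

\section{A case study: the Miura pattern}
\label{sec:case}

Fix $0<\kappa<1$. For $\kappa<x<1$, consider the unit vectors
$$ u_\pm=\big(x,\,0,\,\pm\sqrt{1-x^2}\big), \qquad v_\pm=\big(\pm\kappa/x,\,\sqrt{1-\kappa^2/x^2},\,0\big). $$
Translating the zigzag with steps $u_+,u_-$ along the zigzag with steps $v_+,v_-$ produces the Miura surface. Its parallelograms keep their shape as $x$ varies, because the products $\langle u_\pm,v_\pm\rangle$ are constant. The periods $u_++u_-$ and $v_++v_-$ have Gram matrix
$$ \omega(x)=\begin{pmatrix} 4x^2 & 0\\ 0 & 4-4\kappa^2/x^2\end{pmatrix}. $$
The velocity is positive definite, so the path is auxetic. It lies on the hyperbola $\omega_{11}(4-\omega_{22})=16\kappa^2$, whose directions at infinity are $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$.

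\head{Commentary.}
Velocities may thus have full rank, and the restriction becomes visible only at infinity. In the causal analogy of \cite{BS}, the Miura trajectory is time-like, with light-like asymptotes. Theorem~\ref{thm:rank} shows that the second feature is shared by all periodic hypersurfaces: their asymptotic directions are multiples of rational points on extreme rays of the positive semidefinite cone.

\section{Filling flexible spheres}
\label{sec:filling}

We now turn to constructions. Fix a parameter $u$, varying near the origin of a real vector space. A {\em moving point} in $\R^n$ is a germ of an analytic map $u\mapsto x(u)\in\R^n$.

\head{Flexes.}
A {\em flex} of a piecewise linear (PL) space is a family of maps $\theta_u$ from that space to $\R^n$ with the following property. For some triangulation, the vertices go to moving points, and each simplex is mapped affinely and injectively, with edge lengths independent of $u$. We consider only compact spaces, or periodic ones with finitely many orbits of simplices. The property survives subdivision. Hence restrictions and Cartesian products of flexes are flexes, and flexes which agree on a common PL subspace can be glued.

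\begin{theorem}\label{thm:filling}
Let $B$ be a PL ball of dimension $j$. If $n\geq 2j$, every flex of $\partial B$ in $\R^n$ extends to a flex of $B$.
\end{theorem}

Call a finite set $A$ of moving points {\em independent} when its positions at $u=0$ are affinely independent. For such a set, define a simplicial complex $N(A)$ as follows. Its simplices are the finite sets $\beta$ of moving points, disjoint from $A$, such that $A\cup\beta$ is independent and each point of $\beta$ has constant distance from every other point of $A\cup\beta$. Distances within $A$ may vary. Note that the link of $\beta$ in $N(A)$ is $N(A\cup\beta)$.

A simplicial map is {\em non-degenerate} when it is injective on each simplex. A flex is then a non-degenerate simplicial map to $N(\emptyset)$. The following lemma is a relative of the known connectivity bounds for clique complexes with many common neighbors \cite{K,M2}.

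\begin{lemma}\label{lem:connected}
If $j\geq 0$ and $|A|+2j\leq n$, then $N(A)$ is $(j-1)$-connected.
\end{lemma}

\pf
Let $x_0$ be any point outside the affine hull of $A$ at $u=0$. The vectors $x_0-a(0)$, $a\in A$, are linearly independent. By the implicit function theorem, there is a moving point starting at $x_0$ which has constant distance from each $a\in A$. In particular $N(A)$ is non-empty, which is the case $j=0$.

We proceed by induction. Let $j\geq 1$, and let $T\subset N(A)$ be a finite subcomplex of dimension at most $j-1$. We must contract $T$ inside $N(A)$. By the first paragraph, there is a vertex $w$ of $N(A)$ which starts outside the affine hull of $A\cup\tau$ for every simplex $\tau$ of $T$. Put
$$ C=N(A\cup\{w\}), \qquad C_\tau=N(A\cup\tau\cup\{w\})\subset C. $$
These complexes decrease as $\tau$ grows. Since $1\leq|\tau|\leq j$, we have
$$ (|A|+|\tau|+1)+2(j-|\tau|)\leq n. $$
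By induction, $C_\tau$ is $(j-|\tau|-1)$-connected.

Inside the abstract join $T*C$, let $U$ be the union of $C$ and all the joins $\tau*C_\tau$. It contains $T$ and has a natural simplicial map to $N(A)$. We obtain $U$ from $C$ by attaching the contractible complexes $\tau*C_\tau$ along $\partial\tau*C_\tau$, in order of increasing $|\tau|$. The latter complex is the $(|\tau|-1)$-fold suspension of $C_\tau$, so it is $(j-2)$-connected. Hence the pair $(U,C)$ is $(j-1)$-connected, and $T$ can be deformed within $U$ into $C$. Finally, $C$ lies in the star of $w$ in $N(A)$, which is contractible. \qed

\medskip\noindent
{\em Proof of Theorem~\ref{thm:filling}:}\
We remove degenerate simplices by an argument familiar from homological stability; compare \cite{GRW}. We prove the following statement by induction on $j$.

\smallskip\noindent
{\em If $|A|+2j\leq n$, every non-degenerate simplicial map from a combinatorial $(j-1)$-sphere $\Sigma$ to $N(A)$ extends non-degenerately over some combinatorial $j$-ball whose boundary is $\Sigma$ and in which $\Sigma$ is a full subcomplex.}

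\smallskip
For $j=0$ this says that $N(A)$ is non-empty. For $j\geq 1$, Lemma~\ref{lem:connected} and relative simplicial approximation \cite{Z} give a simplicial extension $g$ over a subdivision of the cone on $\Sigma$, with $\Sigma$ itself not subdivided. In this ball $\Sigma$ is full.

Call a simplex {\em bad} if each of its vertices has the same image as another of its vertices. A map without bad simplices is non-degenerate. Let $\sigma$ be a bad simplex of maximal dimension $i\geq 1$. It does not lie in $\Sigma$, so its link $\Sigma'$ is a combinatorial $(j-i-1)$-sphere. By maximality, no vertex of $\Sigma'$ maps into $g(\sigma)$ and no edge of $\Sigma'$ is collapsed. Thus $g$ maps $\Sigma'$ non-degenerately to $N(A\cup g(\sigma))$. Since $|g(\sigma)|\leq i$, induction extends this map over a $(j-i)$-ball $D$ in which $\Sigma'$ is full.

Replace the star $\sigma*\Sigma'$ by $\partial\sigma*D$. These are PL $j$-balls with the same boundary. Every new simplex contains a new vertex, so we obtain again a combinatorial ball in which $\Sigma$ is full. A bad simplex of $\partial\sigma*D$ must lie in $\partial\sigma$. We have therefore removed $\sigma$ and created no bad simplex. Repeating the step proves the statement.

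For the theorem, take $A=\emptyset$. The identification of $\partial B$ with the boundary of the ball just constructed extends, by coning, to a PL homeomorphism of the two balls. \qed

\section{Designs with many degrees of freedom}
\label{sec:designs}

Let $s,m\geq 0$, with $s+m\leq k$. Denote by $W_{s,m}\subset\Sym(k,\R)$ the space of matrices of the form
$$ \begin{pmatrix} * & * & *\\ * & * & 0\\ * & 0 & 0\end{pmatrix}, $$
with diagonal blocks of sizes $s$, $m$ and $h=k-s-m$. Its members have rank at most $2s+m$, and
\begin{equation}\label{eq:dimW}
\dim W_{s,m}=sk-\binom{s}{2}+\binom{m+1}{2}.
\end{equation}

\begin{theorem}\label{thm:design}
If $n\geq k+2s+m$, there is a $k$-periodic polyhedron in $\R^n$ with a periodic flex, parametrized by $u\in W_{s,m}$ near $0$, whose Gram matrix is $I+u$.
\end{theorem}

\pf
We may assume $n=k+2s+m=3s+2m+h$. Write
$$ \R^k=\R^s\times X_0\times\dots\times X_h, \qquad \R^n=\R^{3s}\times E_0\times\dots\times E_h, $$
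where $X_0=\R^m$, $E_0=\R^{2m}$, and $X_l=E_l=\R$ for $1\leq l\leq h$.

\smallskip\noindent
{\em The periods.} Take the last $h$ periods to be the unit vectors of $E_1,\dots,E_h$. Triangular factorization of $I+u$ then gives $m$ moving periods in $E_0$ and $s$ further moving periods
$$ \lambda_i=\alpha_i+\beta_{i0}+\dots+\beta_{ih}, \qquad \alpha_i\in\R^{3s},\quad \beta_{il}\in E_l,\quad 1\leq i\leq s, $$
all analytic in $u$, so that the Gram matrix is $I+u$.

\smallskip\noindent
{\em The factors.} There is a $\Z^m$-periodic flex $\zeta_0:X_0\to E_0$ with the chosen $m$ periods. Indeed, define it on $\Z^m$ by linearity. Then extend it over the faces of the unit grid in order of dimension, applying Theorem~\ref{thm:filling} to one face in each orbit. For $l\geq 1$, let $\zeta_l:X_l\to E_l$ be the identity. When $s=0$, the product of these maps is the required flex.

\smallskip\noindent
{\em The labels.} For $s>0$ we introduce the components $\beta_{il}$ one at a time, in successive slabs. Use $(h+1)\Z^s$ as the periodicity group of $\R^s$, and give the interval $[a,a+1]$, $a\in\Z$, the label $a \bmod (h+1)$. For a face $Q$ of the unit grid in $\R^s$, let $J(Q)\subset\{0,\dots,h\}$ be the set of labels of its edges. Then $|J(Q)|\leq\dim Q$.

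Define moving points $o(v)$, $v\in\Z^s$, by $o(0)=0$ and
$$ o(v+e_i)-o(v)=\frac{\alpha_i}{h+1}+\beta_{il}, \qquad l=v_i \bmod (h+1). $$
Thus $o(v+(h+1)e_i)=o(v)+\lambda_i$. For $l\notin J(Q)$, the $E_l$-component of $o(v)$ is the same at all vertices of $Q$. We denote it by $o_l(Q)$.

\smallskip\noindent
{\em The extension.} Put $J=J(Q)$, and write $X_J$ and $E_J$ for the products of the factors with indices in $J$. By induction on $\dim Q$, we define $\theta$ on $Q\times X_0\times\dots\times X_h$ in the form
\begin{equation}\label{eq:product}
\theta(y,z)=\Big(\theta_Q(y,z_J),\ \big(o_l(Q)+\zeta_l(z_l)\big)_{l\notin J}\Big).
\end{equation}
Here $\theta_Q:Q\times X_J\to\R^{3s}\times E_J$ is to be a flex, periodic along $X_J$ with the chosen periods. For a vertex $v$, let $\theta_v$ be the $\R^{3s}$-component of $o(v)$.

Suppose that $\theta$ is defined over $\partial Q$. Each face $Q'$ of $Q$ has $J(Q')\subset J$, and $o_l(Q')=o_l(Q)$ for $l\notin J$. So over $\partial Q$ the map already has the form (\ref{eq:product}), and it determines a periodic flex $\theta_Q$ on $\partial Q\times X_J$. We extend this flex over the cells $Q\times R$, where $R$ is a face of the unit grid in $X_J$, in order of dimension and one orbit at a time. Theorem~\ref{thm:filling} applies, because $2\dim X_J=\dim E_J+|J\setminus\{0\}|$ and hence
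$$ 2\dim(Q\times R)\ \leq\ 2\dim Q+|J|+\dim E_J\ \leq\ 3s+\dim E_J. $$
We do this for one $Q$ in each orbit and translate by the periods $\lambda_i$. Translation preserves the form (\ref{eq:product}).

Each map (\ref{eq:product}) is a product of flexes, and there are finitely many pieces modulo the periods. A common periodic subdivision gives the required polyhedron and its flex. \qed

\section{The general count in arbitrary dimension}
\label{sec:count}

We use the following theorem of Meshulam \cite{M1}; see also \cite{SP}. {\em Let $c=2s+\epsilon<k$, with $\epsilon\in\{0,1\}$. Over a field of characteristic zero, a linear space of symmetric $k\times k$ matrices of rank at most $c$ has dimension at most}
$$ \mu(k,c)=\max\left\{\binom{c+1}{2},\ \ sk-\binom{s}{2}+\epsilon\right\}. $$

\begin{theorem}\label{thm:main}
If $k\leq n<2k$, then $d(n,k)=\mu(k,n-k)$. If $n\geq 2k$, then $d(n,k)=\binom{k+1}{2}$.
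\end{theorem}

\pf
For $n\geq 2k$, apply Theorem~\ref{thm:design} to $W_{0,k}=\Sym(k,\R)$.

Let $c<k$. Applying the same theorem to $W_{0,c}$ and to $W_{s,\epsilon}$, and using (\ref{eq:dimW}), we get $d(n,k)\geq\mu(k,c)$.

Conversely, the dimension of a Gram set is at most the complex dimension $D$ of the variety $X$. If $D\geq 1$, the asymptotic directions, together with $0$, form an algebraic cone of dimension $D$. By Theorem~\ref{thm:rank} and Meshulam's theorem, this cone is covered by complex linear spaces of dimension at most $\mu(k,c)$. These spaces are defined over $\Q$, so there are countably many of them. An irreducible complex variety is not a countable union of proper subvarieties. Each component of the cone therefore lies in one of the spaces, and $D\leq\mu(k,c)$. \qed

\medskip\noindent
For $k>c$, the first values are as follows.
$$
\begin{array}{c|cccccc}
c & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
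d(k+c,k) & 0 & 1 & k & \max\{6,\,k+1\} & \max\{10,\,2k-1\} & \max\{15,\,2k\}
\end{array}
$$

\head{Auxetic capabilities.}
In any fixed codimension $c\geq 2$, the number of degrees of freedom grows without bound as $k$ increases. The number of independent auxetic directions in a flat family does not.

\begin{corollary}\label{cor:auxetic}
Suppose that the Gram set of a $k$-periodic polyhedron in $\R^n$ contains a non-empty relatively open part of an affine space $\omega_0+W$.

(a) Every matrix in $W$ has rank at most $c$.

(b) If $W$ is spanned by positive semidefinite matrices, then $\dim W\leq\binom{c+1}{2}$. For $c\leq k$ this bound is attained.

\noindent
In particular, a $k$-periodic polyhedron whose lattice can expand by similarities exists in $\R^n$ if and only if $n\geq 2k$.
\end{corollary}

\pf
The variety $X$ contains the complexification of $\omega_0+W$, so every non-zero member of $W$ is an asymptotic direction. The rank bound in Theorem~\ref{thm:rank} is a polynomial condition and passes from $S$ to its complex span. This proves (a).

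For (b), take a basis of $W$ made of positive semidefinite matrices. Their sum has rank at most $c$, and each of them vanishes on its kernel. Thus $W$ consists of forms on a quotient space of dimension at most $c$. Equality is attained by $W_{0,c}$.

Expansion by similarities traces a straight path with positive definite direction. By (a) it requires $c\geq k$, and Theorem~\ref{thm:design} provides it when $c\geq k$. \qed

\medskip\noindent
In terms of the contraction criterion of \cite{BS}, part (a) says that along a straight auxetic path, the contraction between two states is an isometry on a subspace of dimension at least $2k-n$.

\head{Other topological types.}
Now let $K$ be any simplicial complex with a free action of $\Gamma=\Z^k$ and finitely many orbits of simplices. We say that $K$ has {\em non-zero degree} when the classifying map $K/\Gamma\to\R^k/\Z^k$ is non-zero on $H_k$.

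\begin{corollary}\label{cor:genus}
Let $K$ have non-zero degree and let $n<2k$. For any prescribed edge lengths, degenerate simplices being allowed, the Gram matrices of periodic realizations of $K$ in $\R^n$ form a set of dimension at most $\binom{k}{2}$.
\end{corollary}

\pf
In the proof of Theorem~\ref{thm:rank}, suppose that $b$ has rank $k$, and take $\Delta=\Gamma$ and $q=0$. The poset of all simplices is essential by hypothesis. Its map to $\E_0$ needs only the constancy of the edge lengths. This contradicts Proposition~\ref{prop:inessential}, so all members of $S$ have rank at most $k-1$. The proof of Theorem~\ref{thm:main} then gives the bound $\mu(k,k-1)=\binom{k}{2}$. \qed

\medskip\noindent
For $k=2$ and $n=3$, this extends the bound of \cite{GG} to doubly periodic surfaces of arbitrary genus and non-zero degree. They include all embedded surfaces which separate the far upper half-space from the far lower one. The example of \cite{GP} must therefore have degree zero.

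\section{Conclusions}
\label{sec:conclusions}

The codimension of a periodic polyhedron bounds the rank of the asymptotic directions of its Gram set. This single restriction determines the maximal flexibility of the lattice, since the largest matrix spaces which it permits are realized by mechanisms. It also shows that the dimension in Theorem~\ref{thm:filling} is optimal. Fillings of all flexes of $(j-1)$-spheres in $\R^{2j-1}$ would produce a $j$-periodic polyhedron there with a free lattice.

\medskip\noindent
The upper bounds apply in particular to embedded polyhedra. The mechanisms of Section~\ref{sec:designs} may intersect themselves, and we do not claim that (\ref{eq:main}) is always attained without crossings. It is so attained for hypersurfaces, by a corrugated hyperplane, and for $n\geq 3k$, by the graph $x\mapsto(x,\theta_u(x))$ of a design with a free lattice.

\end{document}
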